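\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cx}{\leq_{\rm cx}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Small-ball comparison in arbitrary norms without independence}
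\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random vector in $\R^n$ whose $k$-dimensional marginals have densities bounded by $\cL^k$, for every $k$. Mendelson and Paouris showed that for Euclidean seminorms the standard Gaussian vector $G$ has the worst small-ball behaviour in this class. They noted that for general norms no comparison was known unless the coordinates of $X$ are independent.

We prove that for every seminorm, every $z\in\R^n$ and every $u>0$,
$$
\PROB(\|X-z\|\leq u)\leq 2\,\PROB\big(\|G\|\leq C\cL\sqrt{\log(en)}\,u\big).
$$
The logarithm is necessary in general. More precisely, we find the best dilation factor, up to an absolute constant, for each normed space. It is dimension-free exactly when the space has finite cotype.

The proof shows that a weak small-ball assumption alone forces a normalized sum of $m$ copies of $X$ to dominate a Gaussian vector in the convex order, up to an error that is exponentially small in $m$. This was known for log-concave vectors. Here no independence of the coordinates, higher moments or log-concavity is assumed.
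\end{abstract}

\section{Introduction}

To tell two signals apart from random measurements, one has to know that a quantity of the form $\|TX\|$ is unlikely to be small. Here $X$ is the random vector that generates the measurements, $T$ is a linear operator determined by the signals, and the norm comes with the problem. It may be an $\ell_p$ norm, a matrix norm or the supremum of a process.

For the standard Gaussian vector $G$ such estimates are well understood (see \cite{KV,LO}, and \cite{Mou} for a two-sided characterization). It is therefore natural to look for a \emph{comparison principle} that reduces a general $X$ to a model case. Two such principles are known. The first allows any norm but needs independence.

\begin{Theorem}[\cite{PP}]\label{thm:PP}
Let $X$ have independent coordinates with densities bounded by $1$, and let $Y$ be uniform on $[-\frac12,\frac12]^n$. Then $\PROB(\|X\|\leq u)\leq\PROB(\|Y\|\leq u)$ for every seminorm and every $u>0$.
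\end{Theorem}

The second allows dependence but needs the Euclidean norm.

\begin{Theorem}[\cite{MP}]\label{thm:MP}
Assume that for every $k$, the $k$-dimensional marginals of $X$ have densities bounded by $\cL^k$. Then for every $T:\R^n\to\R^m$ of rank $m$ and every integer $1\leq k<m$,
$$
\E\|TX\|_2^{-k}\leq(\sqrt{2\pi}\cL)^k\,\E\|TG\|_2^{-k}.
$$
\end{Theorem}

The proof of Theorem \ref{thm:MP} uses an integral formula on the Grassmannian that is special to the Euclidean norm. Mendelson and Paouris also treat diagonal operators into $\ell_p$, by a different argument, and point out that Theorem \ref{thm:PP} has no known counterpart for dependent coordinates \cite[Section 1.3]{MP}.

\begin{Question}\label{qu:main}
Do bounds on the marginals of $X$ imply a small-ball comparison in \emph{every} norm? If so, at what price?
\end{Question}

We answer both parts.

\begin{framed}
\begin{description}
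\item{$\bullet$} The Gaussian vector is the worst case in every norm and at every scale, up to a dilation by a factor $\lambda$ that depends only on the normed space.
\item{$\bullet$} The factor $\lambda$ is at most of order $\sqrt{\log n}$, and it is bounded in spaces of finite cotype.
\item{$\bullet$} In every space, a factor of that order is already needed for iid uniform coordinates. Dependence costs no more than an absolute constant.
\end{description}
\end{framed}

\subsection{The small-ball assumptions}

We work with the two assumptions of \cite{MP}. The orthogonal projection onto a subspace $F$ is denoted by $P_F$.

\begin{Assumption}
$X$ satisfies the \emph{small-ball assumption} (SBA) with constant $\cL$ if for every $1\leq k\leq n$ and every $k$-dimensional subspace $F$, the vector $P_FX$ has a density bounded by $\cL^k$.
\end{Assumption}

\begin{Assumption}
$X$ satisfies the \emph{weak small-ball assumption} (wSBA) with constants $\theta>0$ and $0<\rho<1$ if for every $1\leq k\leq n$, every $k$-dimensional subspace $F$ and every $z\in F$,
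$$
\PROB\big(\|P_FX-z\|_2\leq\theta\sqrt k\big)\leq\rho^k.
$$
\end{Assumption}

Since $\vol(\sqrt kB_2^k)\leq(2\pi e)^{k/2}$, the SBA implies the wSBA with $\theta=1/(10\cL)$ and $\rho=1/2$. The wSBA involves a single scale and allows discrete vectors, such as a vector of random signs \cite{RV}.

The SBA holds for independent coordinates with bounded densities, however heavy their tails \cite{RV}. By the slicing theorem \cite{KL}, it holds with an absolute constant for all isotropic log-concave vectors. It survives rotations, mixtures and the addition of an arbitrary independent vector, and conditioning on an event of probability $1/2$ at most doubles $\cL$. In particular, it implies no concentration of any kind.

\subsection{Small-ball estimates}

Let $(\eps_i)$ be independent random signs. For a normed space $E\neq\{0\}$ and $2\leq q<\infty$, the \emph{cotype constant} $C_q(E)$ is the smallest number such that
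$$
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\leq C_q(E)\,\E\Big\|\sum_i\eps_ix_i\Big\|
$$
for all finite sequences in $E$.

\begin{Definition}
Set $\lambda(E)=\inf_{q\geq2}\sqrt{q\log(2C_q(E))}$.
\end{Definition}

Thus $\lambda(E)\geq1$, and $\lambda(E)<\infty$ exactly when $E$ has finite cotype. For example, $\lambda(L_p)\lesssim\sqrt p$, and $\lambda(E)\lesssim1$ for the nuclear norm on matrices. If $E$ is at Banach--Mazur distance $D$ from a Hilbert space then $C_2(E)\leq\sqrt2D$. Together with John's theorem, this gives
\begin{equation}\label{eq:lambda}
\lambda(E)\lesssim\sqrt{\log(2D)}\lesssim\sqrt{\log(e\dim E)}.
\end{equation}
Our main result is the following.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $X$ satisfy the SBA with constant $\cL$, let $E$ be a normed space and let $T:\R^n\to E$ be linear. Then for every $z\in E$ and $u>0$,
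$$
\PROB\big(\|TX-z\|\leq u\big)\leq2\,\PROB\big(\|TG\|\leq C\cL\lambda(E)u\big).
$$
\end{Theorem}

One may always replace $E$ by the span of $T(\R^n)$ and $z$, so the factor is at most of order $\sqrt{\log(en)}$. It is optimal for each individual space.

\begin{Proposition}\label{prop:optimal}
Let $Y$ be uniform on $[-\frac12,\frac12]^n$. Suppose that $\PROB(\|TY\|\leq u)\leq2\PROB(\|TG\|\leq\beta u)$ for all $n$, all $T:\R^n\to E$ and all $u>0$. Then $\beta\gtrsim\lambda(E)$.
\end{Proposition}

Theorem \ref{thm:main} transfers any upper bound on Gaussian small-ball probabilities to $X$. Here are three consequences.

\begin{Corollary}\label{cor:main}
Let $X$ satisfy the SBA with constant $\cL$. Let $E=(\R^n,\|\cdot\|)$ be a normed space, $z\in\R^n$ and $u>0$.
\begin{description}
\item{$(a)$} If $Y$ is uniform on $[-\frac12,\frac12]^n$, then
$$
\PROB(\|X-z\|\leq u)\leq2\,\PROB\big(\|Y\|\leq C\cL\sqrt{\log(en)}\,u\big).
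$$
\item{$(b)$} Let $1\leq k\leq n$ and $\lambda_k=\min\{\lambda(E),\sqrt{\log(en/k)}\}$. Then
$$
\PROB(\|X-z\|\leq u)\leq2e^k\,\PROB(\|G\|\leq C\cL\lambda_ku)
\quad\text{and}\quad
\E\|X-z\|^{-k}\leq(C\cL\lambda_k)^k\,\E\|G\|^{-k}.
$$
\item{$(c)$} Let $d_*=(\E\|G\|/\max_{\|x\|_2=1}\|x\|)^2$. Then for every $\eps>0$,
$$
\PROB\big(\|X-z\|\leq\eps\,\E\|G\|\big)\leq2\big(C\cL\lambda(E)\eps\big)^{cd_*}.
$$
\end{description}
\end{Corollary}

Part $(a)$ is the dependent version of Theorem \ref{thm:PP}, and its logarithm cannot be removed (Remark \ref{rem:sharp}). Part $(b)$ extends Theorem \ref{thm:MP} to all norms, though without the sharp numerical constant. For Euclidean norms, part $(c)$ is the stable rank estimate of Rudelson and Vershynin \cite{RV}.

\subsection{Gaussian domination}

Behind Theorem \ref{thm:main} are two statements that need only the wSBA. The Maurey--Pisier theorem \cite{MaP} says that in a space of finite cotype, Gaussian averages are dominated by averages over independent signs. Our first statement shows that independence plays no role there.

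\begin{Theorem}\label{thm:mean}
Let $X$ satisfy the wSBA with constants $\theta$ and $\rho$. Then for every normed space $E$, every linear $T:\R^n\to E$ and every $z\in E$,
$$
\E\|TG\|\leq\frac{C_\rho}{\theta}\,\lambda(E)\,\E\|TX-z\|.
$$
\end{Theorem}

The second statement deals with general convex functions.

\begin{Theorem}\label{thm:convex}
Let $X$ be integrable and centred, and satisfy the wSBA with constants $\theta$ and $\rho$. Let $S_m=m^{-1/2}\sum_{i=1}^mX_i$, where the $X_i$ are independent copies of $X$. Then for every $m\geq1$ and every convex Lipschitz function $\phi:\R^n\to\R$,
\begin{equation}\label{eq:convex}
\E\phi(G)\leq\E\phi\Big(\frac{C_\rho}{\theta}S_m\Big)+C\Lip(\phi)\sqrt n\,e^{-cm}.
\end{equation}
In particular, for every convex body $K$ with $0$ in its interior, symmetric or not,
\begin{equation}\label{eq:gauge}
\E\|G\|_K\leq\frac{C_\rho'}{\theta}\sqrt{\log(en)}\,\E\|X\|_K.
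\end{equation}
\end{Theorem}

The closest earlier results concern isotropic log-concave vectors. For those, \eqref{eq:gauge} is due to Bizeul and Klartag \cite{BK}, combined with the dimension-free bound on third moments recorded by Letwin \cite{Let}; see \cite{Biz}. It is the source of the optimal mean-norm estimate for isotropic convex bodies. Inequality \eqref{eq:convex} was recently proved for log-concave vectors by Brazitikos \cite{Bra}, together with finer two-sided bounds, using the Kannan--Lov\'asz--Simonovits theorem \cite{BKL}.

Those proofs rely on third-moment or Poincar\'e inequalities that hold for the measure and for its localizations. Nothing of the sort is available here. Theorem \ref{thm:convex} shows that for these lower bounds, the only feature of log-concavity that matters is the small-ball property. In particular, it derives the optimal mean-norm estimate from the slicing theorem alone.

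Let us describe the main idea. Eldan's stochastic localization \cite{El} reveals information about $X$ gradually, and the conditional mean of $X$ is then a martingale dominated by $X$. Under the wSBA we cannot keep the conditional covariance bounded from below. We can, however, count the directions that collapse: revealing $h$ units of information destroys $O(h)$ of them. We steer the martingale inside a prescribed subspace and away from the collapsed directions, at an information cost proportional to the dimension of that subspace. If the subspaces are used in order of doubling dimension, all the information spent so far is too small to block the current one. The result is a martingale whose expected quadratic variation is comparable to the identity, and a few independent copies of it behave like a Gaussian vector.

\vskip0.3cm
\noindent{\bf Notation.} The letters $c,C,c_0,C_0,\dots$ denote positive absolute constants, and $C_\rho,C'_\rho$ depend only on $\rho$. We write $a\lesssim b$ if $a\leq Cb$. The vectors $G,G',G''$ are standard Gaussian and independent of everything else, and $\gamma_B$ is the standard Gaussian measure on a subspace $B$. Relative entropy is denoted by $D(\nu\|\mu)$, and $\preceq$ is the order on symmetric matrices. We write $U\cx V$ if $\E\phi(U)\leq\E\phi(V)$ for all convex $\phi$. By Jensen's inequality,
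\begin{equation}\label{eq:cov-order}
0\preceq\Gamma_1\preceq\Gamma_2\quad\Longrightarrow\quad\Gamma_1^{1/2}G\cx\Gamma_2^{1/2}G.
\end{equation}

\section{Proofs: Gaussian domination}

In Sections \ref{sec:mart} and \ref{sec:copies}, $X$ is bounded and centred, and satisfies the wSBA with constants $\theta$ and $\rho$. Its law is $\mu$. Boundedness is removed in Section \ref{sec:finish}.

\subsection{A martingale with a large quadratic variation}\label{sec:mart}

The wSBA is used only through the next lemma.

\begin{Lemma}\label{lem:count}
There is $\eta>0$, depending only on $\rho$, for which the following holds. Set $\sigma=\sqrt\eta\,\theta$ and $\kappa=2/\log(1/\rho)$. For every probability measure $\nu\ll\mu$, the number $N(\nu)$ of eigenvalues of $\Cov(\nu)$ that do not exceed $\sigma^2$ is at most $\kappa D(\nu\|\mu)$.
\end{Lemma}

\begin{proof}
Let $\alpha=\log(1/\rho)$, let $H_2$ be the binary entropy function, and choose $0<\eta\leq1/4$ with $H_2(\eta)\leq\alpha/4$. Assume that $N=N(\nu)\geq1$. Let $F$ be spanned by the corresponding eigenvectors, let $b$ be the barycentre of $\nu$, and set
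$$
S=\{x:\|P_F(x-b)\|_2\leq\theta\sqrt N\}.
$$
Then $\nu(S)\geq1-\eta$ by Markov's inequality, and $\mu(S)\leq e^{-\alpha N}$ by the wSBA. The data processing inequality gives
$$
D(\nu\|\mu)\geq\nu(S)\log\frac1{\mu(S)}-H_2(\nu(S))\geq\frac34\alpha N-\frac\alpha4\geq\frac{\alpha N}2. \qedhere
$$
\end{proof}

Set $\beta=\sqrt\kappa/\sigma$, which is of the form $C_\rho/\theta$.

\begin{Definition}
A pair $(M,Q)$, consisting of a random vector and a random symmetric matrix, is \emph{admissible} if $M\cx\beta X$, $0\preceq Q\preceq I$, and
\begin{equation}\label{eq:adm}
\E\exp\Big(i\inr{\xi,M}+\frac12\inr{Q\xi,\xi}\Big)=1\qquad\text{for every }\xi\in\R^n.
\end{equation}
\end{Definition}

By computing the characteristic function, one sees that \eqref{eq:adm} says that $M+(I-Q)^{1/2}G'$ is a standard Gaussian vector. Completing a martingale to a Gaussian vector in this way is an idea of Maurey, which was combined with localization in \cite{EL}. Note that a mixture of admissible pairs is admissible.

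\begin{Lemma}\label{lem:blocks}
Let $B_1,\dots,B_J$ be mutually orthogonal subspaces of $\R^n$ with $d_j=\dim B_j=2^{j-1}$. There is an admissible pair $(M,Q)$ with $Q=\sum_jQ_j$, where
$$
0\preceq Q_j\preceq P_{B_j}\qquad\text{and}\qquad\E\tr Q_j\geq d_j/8.
$$
\end{Lemma}

\begin{proof}
Replacing $X$ by $X/\sigma$, we may assume that $\sigma=1$. For $h\in\R^n$ and a symmetric matrix $\Gamma$, let $\mu_{h,\Gamma}$ be the probability measure proportional to
$$
\exp\Big(\inr{h,x}-\frac12\inr{\Gamma x,x}\Big)\,d\mu(x).
$$
Its barycentre $b$ and covariance $\Sigma$ are smooth functions of $(h,\Gamma)$, and $b$ is bounded. The matrix $\Sigma$ is invertible, because the wSBA prevents $\mu$ from being supported on a hyperplane.

Set $\tau=1/\kappa$. During the time interval $[(j-1)\tau,j\tau)$ we use the matrices
$$
A=\big(P_{B_j}(I+\Sigma^{-1})^2P_{B_j}\big)^{-1/2}\qquad\text{and}\qquad U=\Sigma^{-1}A,
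$$
where the inverse square root is taken on $B_j$ and $A$ vanishes on $B_j^\perp$. Expanding the identity $A(I+\Sigma^{-1})^2A=P_{B_j}$ gives
$$
A^2+2U^*\Sigma U+U^*U=P_{B_j}.
$$
All three terms are positive semidefinite. Hence
\begin{equation}\label{eq:control}
A^2\preceq P_{B_j},\qquad\|U\|_{\rm op}\leq1,\qquad\tr(U^*\Sigma U)\leq d_j/2.
\end{equation}
Let $(W_t)$ be a standard Brownian motion in $\R^n$, and consider the system
$$
dh_t=U_t\,dW_t+U_tU_t^*b_t\,dt,\qquad d\Gamma_t=U_tU_t^*\,dt,\qquad h_0=0,\quad\Gamma_0=0.
$$
On each time interval the coefficients are smooth and bounded functions of $(h,\Gamma)$, so there is a unique solution on $[0,J\tau]$. Write $\mu_t=\mu_{h_t,\Gamma_t}$ and $f_t=d\mu_t/d\mu$. As in \cite{El}, It\^o's formula gives
$$
df_t(x)=f_t(x)\inr{x-b_t,U_t\,dW_t}.
$$
The vectors $U_t^*(x-b_t)$ are bounded on the support of $\mu$, so $f_t(x)$ is a martingale with finite moments. Applying It\^o's formula to $\int xf_t\,d\mu$ and to $\int f_t\log f_t\,d\mu$, we obtain
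$$
\E\mu_t=\mu,\qquad db_t=\Sigma_tU_t\,dW_t=A_t\,dW_t,\qquad
\E D(\mu_t\|\mu)=\frac12\E\int_0^t\tr(U_s^*\Sigma_sU_s)\,ds.
$$

Let $t\in[(j-1)\tau,j\tau)$. By \eqref{eq:control},
$$
\E D(\mu_t\|\mu)\leq\frac\tau4\sum_{l\leq j}d_l\leq\frac{\tau d_j}2,
$$
and so $\E N(\mu_t)\leq d_j/2$ by Lemma \ref{lem:count}. The eigenvectors of $\Sigma_t$ with eigenvalues larger than $1$ span a subspace that meets $B_j$ in dimension at least $d_j-N(\mu_t)$. On that intersection the quadratic form of $(I+\Sigma_t^{-1})^2$ is at most $4\|\cdot\|_2^2$. By the min-max principle, $A_t^2$ has at least $d_j-N(\mu_t)$ eigenvalues that are at least $1/4$. Therefore $\E\tr A_t^2\geq d_j/8$.

Finally, set
$$
M=\frac{b_{J\tau}}{\sqrt\tau}\qquad\text{and}\qquad Q_j=\frac1\tau\int_{(j-1)\tau}^{j\tau}A_t^2\,dt.
$$
The required bounds on $Q_j$ have just been proved. Since $\E\mu_{J\tau}=\mu$, Jensen's inequality gives $b_{J\tau}\cx X$, that is, $M\cx\sqrt\kappa X$. Moreover, $M$ is the final value of a continuous martingale that starts at $0$ and has quadratic variation $Q\preceq I$. The associated exponential martingale is bounded, which proves \eqref{eq:adm}.
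\end{proof}

The lemma gives no control on which directions of $B_j$ are missed. A separation argument takes care of that. (Separation is used for a related purpose in \cite{Bra}.)

\begin{Proposition}\label{prop:pair}
There is an admissible pair $(M,Q)$ with $\E Q\succeq I/32$.
\end{Proposition}

\begin{proof}
Let $R\succeq0$ have eigenvalues $r_1\geq\dots\geq r_n$ and orthonormal eigenvectors $v_1,\dots,v_n$. Let $J$ be the largest integer with $2^J-1\leq n$, and apply Lemma \ref{lem:blocks} to $B_j={\rm span}\{v_i:2^{j-1}\leq i\leq2^j-1\}$. The resulting pair satisfies
\begin{equation}\label{eq:weight}
\E\tr(RQ)\geq\frac18\sum_{j=1}^J2^{j-1}r_{2^j-1}\geq\frac1{16}\tr R.
\end{equation}
The last step holds because the intervals $[2^j-1,2^{j+1}-2]$, $1\leq j\leq J$, contain $2^j$ integers each and cover $\{1,\dots,n\}$.

The matrices $\E Q$ that come from admissible pairs form a convex set. Suppose that this set does not meet the open convex set $\{S:S\succ I/32\}$. A separating functional is then given by a nonzero matrix $R\succeq0$, and $\E\tr(RQ)\leq\tr R/32$ for every admissible pair. This contradicts \eqref{eq:weight}.
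\end{proof}

\subsection{Independent copies}\label{sec:copies}

\begin{Proposition}\label{prop:copies}
There are absolute constants $c_0$ and $C_1$ for which the following holds. For every $m\geq1$ there are a random vector $Z\cx\beta S_m$ and a random orthogonal projection $\Pi$ with $\E\Pi\preceq e^{1-c_0m}I$, such that for every convex Lipschitz function $\phi$,
$$
\E\phi(G)\leq\E\phi\big(C_1(Z+\Pi G')\big).
$$
\end{Proposition}

\begin{proof}
Put $a=1/32$, and let $(M_i,Q_i)_{i\leq m}$ be independent copies of the pair from Proposition \ref{prop:pair}. Set
$$
Z=\frac1{\sqrt m}\sum_{i=1}^mM_i,\qquad\bar Q=\frac1m\sum_{i=1}^mQ_i,\qquad\Delta=\E Q-\bar Q.
$$
The convex order is preserved by independent sums, so $Z\cx\beta S_m$. By \eqref{eq:adm} and independence, $Z+(I-\bar Q)^{1/2}G'$ is a standard Gaussian vector.

Let $\Pi$ be the spectral projection of $\Delta$ that corresponds to $(a/2,\infty)$, and put $r=\sqrt{1-a/2}$. Since $\Delta\preceq I$,
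$$
I-\bar Q\preceq(1-a)I+\Delta\preceq r^2I+\Pi.
$$
Applying \eqref{eq:cov-order} conditionally on the pairs, and then using convexity,
$$
\E\phi(G)\leq\E\phi(Z+\Pi G'+rG'')\leq(1-r)\,\E\phi\Big(\frac{Z+\Pi G'}{1-r}\Big)+r\,\E\phi(G).
$$
This is the required inequality, with $C_1=1/(1-r)$.

It remains to estimate $\E\Pi$. The matrix $\Delta$ is an average of $m$ independent, centred, symmetric matrices of norm at most $1$. Let $1\leq p\leq m$ be an integer and expand $\E\Delta^{2p}$. A term vanishes if some index appears in it exactly once. Each remaining term involves at most $p$ distinct indices, so there are at most $\binom mpp^{2p}\leq(emp)^p$ such terms. Hence $\|\E\Delta^{2p}\|_{\rm op}\leq(ep/m)^p$, and
$$
\E\Pi\preceq\Big(\frac2a\Big)^{2p}\E\Delta^{2p}\preceq\Big(\frac{4ep}{a^2m}\Big)^pI.
$$
Take $c_0=a^2/(4e^2)$ and $p=\lfloor c_0m\rfloor$. If $p=0$, the claimed bound is trivial.
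\end{proof}

\subsection{Proofs of Theorem \ref{thm:convex} and Theorem \ref{thm:mean}}\label{sec:finish}

For a general $X$, let $X^{(s)}$ be $X$ conditioned on $\{\|X\|_2\leq s\}$. Once that event has probability at least $\sqrt\rho$, the bounded centred vector $X^{(s)}-\E X^{(s)}$ satisfies the wSBA with constants $\theta$ and $\sqrt\rho$. We apply Proposition \ref{prop:copies} to it.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We have $\E\|\Pi G'\|_2\leq(\tr\E\Pi)^{1/2}\leq\sqrt{en}\,e^{-c_0m/2}$. Proposition \ref{prop:copies} therefore gives \eqref{eq:convex} for $X^{(s)}-\E X^{(s)}$. As $s\to\infty$ these vectors converge to $X$ in the Wasserstein distance $W_1$, and \eqref{eq:convex} follows.

Now let $\phi=\|\cdot\|_K$. There is a vector $t$ with $\|t\|_2=\Lip(\phi)$ and $\phi\geq\max\{\inr{t,\cdot},0\}$. Hence $\Lip(\phi)\leq\sqrt{2\pi}\,\E\phi(G)$. If $m$ is a large enough multiple of $\log(en)$, the error term in \eqref{eq:convex} is at most $\frac12\E\phi(G)$. Since $\E\phi(S_m)\leq\sqrt m\,\E\phi(X)$, we obtain \eqref{eq:gauge}.
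\end{proof}

For Theorem \ref{thm:mean} the error $\Pi G'$ has to be measured in $E$. Given $T:\R^n\to E$ and an $n\times n$ matrix $A$, set
$$
\ell(A)=\E\|TAG\|.
$$
This is a seminorm, and by \eqref{eq:cov-order} it is a nondecreasing function of $AA^*$. The proof of the next lemma adapts the extremal argument in Pisier's factorization theorem \cite{Pi1}.

\begin{Lemma}\label{lem:cotype}
If $\Pi$ is a random orthogonal projection with $\E\Pi\preceq\delta I$, then for every $q\geq2$,
$$
\E\ell(\Pi)\leq2\delta^{1/q}C_q(E)\,\ell(I).
$$
\end{Lemma}

\begin{proof}
Let $\pi$ be the supremum of $(\sum_i\ell(A_i)^q)^{1/q}$ over finite families with $\sum_iA_iA_i^*\preceq I$. We may assume that $\pi>0$. If $G_i$ are independent copies of $G$, then by Jensen's inequality and the definition of cotype,
$$
\Big(\sum_i\ell(A_i)^q\Big)^{1/q}\leq\E\Big(\sum_i\|TA_iG_i\|^q\Big)^{1/q}\leq C_q(E)\,\E\Big\|T\sum_iA_iG_i\Big\|\leq C_q(E)\,\ell(I).
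$$
Thus $\pi\leq C_q(E)\ell(I)$.

The supremum is attained. Indeed, given a family of nonzero matrices, the convex function $\sum_is_i^{q/2}\ell(A_i)^q$ attains its maximum on the polytope $\{s\geq0:\sum_is_iA_iA_i^*=\sum_iA_iA_i^*\}$ at a vertex. A vertex has at most $n^2$ nonzero coordinates. So families of $n^2$ matrices suffice, and compactness applies.

Fix an extremal family and consider the seminorm ${\cal N}(U)=\pi^{-1}(\sum_i\ell(UA_i)^q)^{1/q}$. Then ${\cal N}(I)=1$ and ${\cal N}(U)\leq\|U\|_{\rm op}$. By the Hahn--Banach theorem there is a linear functional $\omega$ with $\omega(I)=1$ and $|\omega|\leq{\cal N}$. For an orthogonal projection $P$ we have $\omega(P)\leq1$ and $\omega(I-P)\leq1$, so $0\leq\omega(P)\leq1$. In particular, $\omega$ is nonnegative on positive semidefinite matrices.

The matrices $(I-P)A_i$, together with $P$, form a family that competes in the definition of $\pi$. Therefore
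$$
\ell(P)^q\leq\pi^q\big(1-{\cal N}(I-P)^q\big)\leq\pi^q\big(1-(1-\omega(P))^q\big)\leq q\pi^q\omega(P).
$$
Hence $\E\ell(\Pi)^q\leq q\pi^q\omega(\E\Pi)\leq q\pi^q\delta$. The claim follows because $q^{1/q}\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Fix $q$ with $C_q(E)<\infty$. By Proposition \ref{prop:copies} and Lemma \ref{lem:cotype},
$$
\ell(I)\leq C_1\beta\sqrt m\,\E\big\|T(X^{(s)}-\E X^{(s)})\big\|+2C_1C_q(E)\,e^{(1-c_0m)/q}\,\ell(I).
$$
If $m$ is a large enough multiple of $q\log(2C_q(E))$, the last term is at most $\ell(I)/2$. Also,
$$
\E\big\|T(X^{(s)}-\E X^{(s)})\big\|\leq2\E\|TX^{(s)}-z\|\leq2\rho^{-1/2}\,\E\|TX-z\|.
$$
Taking the infimum over $q$ completes the proof.
\end{proof}

\section{Proofs: small-ball estimates}

Theorem \ref{thm:mean} settles Theorem \ref{thm:main} for events of constant probability. A ball of small probability may be very thin in some directions, and their contribution has to be computed with no loss in the exponent. For that we use the following lemma. Its proof follows Klartag's method \cite{Kl} of combining the logarithmic Laplace transform with the Bourgain--Milman inequality \cite{BM}. That inequality states that
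\begin{equation}\label{eq:BM}
\vol(U)\vol(U^\circ)\geq(c/k)^k
\end{equation}
for every convex body $U\subset\R^k$ with $0$ in its interior.

\begin{Lemma}\label{lem:section}
There is an absolute constant $0<c_1\leq1$ for which the following holds. Let $\nu$ be a probability measure with a density, supported in a convex body $K\subset\R^n$, and let $b$ be its barycentre. Let $B$ be a subspace of dimension $k\geq1$. Assume that whenever $D(\nu'\|\nu)\leq k$, the eigenvalues $t_1,\dots,t_n$ of $\Cov(\nu')$ satisfy
$$
\prod_{i=1}^n\min\{1,\sqrt{t_i}\}\geq\delta.
$$
Then $\gamma_B\big((K-b)\cap B\big)\geq c_1^k\delta$.
\end{Lemma}

\begin{proof}
We may assume that $b=0$ and that $K$ is the convex hull of the support of $\nu$. Let $\Phi(\xi)=\log\int e^{\inr{\xi,x}}d\nu(x)$, let $\Phi^*$ be its Legendre transform, and set $d\nu_\xi=e^{\inr{\xi,x}-\Phi(\xi)}d\nu$. Recall that $\nabla\Phi$ is a diffeomorphism from $\R^n$ onto the interior of $K$, and that at $x=\nabla\Phi(\xi)$,
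$$
\Phi^*(x)=D(\nu_\xi\|\nu)\qquad\text{and}\qquad\nabla^2\Phi^*(x)=\Cov(\nu_\xi)^{-1}.
$$
Since $\nu$ has a density, $\Phi^*$ tends to infinity at the boundary of $K$.

Consider the function $v(x)=\Phi^*(x)+\frac12\|x\|_2^2$ on $B$, and let $U=\{x\in B:v(x)\leq k\}$. Then $v(0)=0$, and $U$ is a convex body in $B$ that has $0$ in its interior and is contained in $K\cap\sqrt{2k}B_2^n$. At a point of $U$ the corresponding measure $\nu_\xi$ satisfies the hypothesis of the lemma. Order the eigenvalues of its covariance increasingly. By interlacing,
$$
\det\nabla^2v\leq\prod_{i\leq k}\Big(1+\frac1{t_i}\Big)\leq2^k\delta^{-2}\qquad\text{on }U.
$$
If $\zeta$ is in the interior of $kU^\circ$, then $v-\inr{\zeta,\cdot}$ vanishes at $0$ and is positive on the boundary of $U$. It has an interior minimum, so $\zeta\in\nabla v(U)$. Thus
$$
k^k\vol(U^\circ)\leq\int_U\det\nabla^2v\leq2^k\delta^{-2}\vol(U).
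$$
Combined with \eqref{eq:BM}, this gives $\vol(U)\geq(c/2)^{k/2}\delta$. Finally, $\gamma_B(U)\geq(2\pi)^{-k/2}e^{-k}\vol(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $T\neq0$ and $\lambda(E)<\infty$. Marginals of $X$ satisfy the SBA, so by passing to $(\ker T)^\perp$ we may also assume that $T$ is injective. The set $\{x:\|Tx-z\|\leq u\}$ is contained in a translate of $\{x:\|Tx\|\leq2u\}$. After translating and rescaling, it suffices to prove the following. If $\cL=1$, $K=\{x:\|Tx\|\leq1\}$ and $p=\PROB(X\in K)>0$, then
\begin{equation}\label{eq:goal}
\PROB\big(G\in C\lambda(E)K\big)\geq p/2.
\end{equation}

Let $\mu$ be the law of $X$. By Theorem \ref{thm:mean} there is an absolute constant $C_0\geq1$ such that
\begin{equation}\label{eq:mean-SBA}
\E\|T'G\|\leq C_0\cL'\lambda(E)\,\E\|T'X'-z'\|
\end{equation}
whenever $X'$ satisfies the SBA with constant $\cL'$, $T'$ is a linear map into $E$, and $z'\in E$. With $c_1$ as in Lemma \ref{lem:section}, set
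$$
H=2e^{5/2}c_1^{-2}\qquad\text{and}\qquad\Lambda=40C_0H\lambda(E).
$$
Note that $\Lambda\geq\sqrt{2\pi e}$. As before, $\ell(A)=\E\|TAG\|$.

\vskip0.3cm
\noindent{\bf Step 1: the thin directions.} In the spirit of Lewis \cite{Lew}, choose $A$ that maximizes $|\det A|$ subject to
$$
\|A\|_{\rm op}\leq1\qquad\text{and}\qquad\ell(A)\leq\Lambda.
$$
It is invertible, and by polar decomposition we may take it positive definite. Let $B$ be spanned by the eigenvectors of $A$ whose eigenvalues are smaller than $1$. Then $\ell(P_{B^\perp})\leq\ell(A)\leq\Lambda$, and so
$$
\PROB(P_{B^\perp}G\in2\Lambda K)\geq1/2.
$$
If $B=\{0\}$, this proves \eqref{eq:goal}. Otherwise, since $P_BG$ and $P_{B^\perp}G$ are independent, it is enough to show that
\begin{equation}\label{eq:goal2}
\gamma_B(2\Lambda K\cap B)\geq p.
\end{equation}

\vskip0.3cm
\noindent{\bf Step 2: a section that satisfies the SBA.} This step is a continuous version of passing to a link in order to make a set system spread, as in \cite{ALWZ}. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\varphi$ be the density of $G/\Lambda$, and set
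$$
\psi(v)=\varphi(v)\chi(\|TAv\|)\qquad\text{and}\qquad f(v)=\int_K\psi(v-A^{-1}x)\,d\mu(x).
$$
By Markov's inequality $\int\psi\geq1/2$. Hence $f$ is continuous, it is supported in the compact set $\{v:\|TAv\|\leq4\}$, and $\int f\geq p/2$.

For a subspace $F$ of dimension between $0$ and $n$ and a point $y\in F$, let
$$
g(F,y)=\int_{y+F^\perp}f.
$$
By continuity and compactness, $H^{-\dim F}g(F,y)$ attains its maximum. Fix a maximizer $(F,y)$, and set $d=\dim F$ and $V=F^\perp$. Comparison with the subspace $\{0\}$ gives
\begin{equation}\label{eq:link}
g(F,y)\geq H^dp/2.
\end{equation}
If $V\neq\{0\}$, let $X'$ be the random vector in $V$ with density $f(y+\cdot)/g(F,y)$. For a subspace $F'\subset V$, the density of $P_{F'}X'$ at $y'$ is
$$
\frac{g(F\oplus F',y+y')}{g(F,y)}\leq H^{\dim F'}.
$$
Thus $X'$ satisfies the SBA with constant $H$. Also $\|TAX'+TAy\|\leq4$ almost surely, so \eqref{eq:mean-SBA} gives
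\begin{equation}\label{eq:section}
\ell(AP_V)\leq4C_0H\lambda(E)=\Lambda/10.
\end{equation}
This is trivially true when $V=\{0\}$ as well.

\vskip0.3cm
\noindent{\bf Step 3: comparing the dimensions.} For small $t>0$, consider
$$
A_t=A\Big(I+\frac t2P_B\Big)(I-tP_F)=(1-t)A+\frac t2AP_B+tAP_V+O(t^2).
$$
By the definition of $B$, the product of the first two factors is a contraction, so $\|A_t\|_{\rm op}\leq1$. By \eqref{eq:section},
$$
\ell(A_t)\leq\Big(1-t+\frac t2+\frac t{10}\Big)\Lambda+O(t^2)\leq\Lambda.
$$
The maximality of $A$ implies that $(1+t/2)^{\dim B}(1-t)^d\leq1$. Letting $t\to0$,
\begin{equation}\label{eq:dims}
1\leq\dim B\leq2d.
\end{equation}

\vskip0.3cm
\noindent{\bf Step 4: the Gaussian measure of the thin part.} Set
$$
w(x)=\exp\Big(-\frac{\Lambda^2}2\|y-P_FA^{-1}x\|_2^2\Big)\qquad\text{and}\qquad{\cal Z}=\int_Kw\,d\mu.
$$
Since $\psi\leq\varphi$, we have $g(F,y)\leq(\Lambda/\sqrt{2\pi})^d{\cal Z}$. By \eqref{eq:link},
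\begin{equation}\label{eq:Z}
{\cal Z}\geq\frac p2\Big(\frac{\sqrt{2\pi}H}\Lambda\Big)^d.
\end{equation}
Let $\nu$ be the probability measure on $K$ given by $d\nu={\cal Z}^{-1}w\,d\mu$. Consider any $\nu'$ with $D(\nu'\|\nu)\leq2d$. Let $\Sigma=\Cov(\nu')$, and let $t_1\leq\dots\leq t_n$ be the eigenvalues of $\Lambda^2\Sigma$. We claim that
\begin{equation}\label{eq:claim}
\prod_{i=1}^n\min\{1,\sqrt{t_i}\}\geq\frac p2\big(He^{-5/2}\big)^d.
\end{equation}

Since $A$ is a contraction, each ordered eigenvalue of $A^{-1}\Sigma A^{-1}$ is at least the corresponding eigenvalue of $\Sigma$. Therefore
$$
-\int\log w\,d\nu'\geq\frac{\Lambda^2}2\tr\big(P_FA^{-1}\Sigma A^{-1}P_F\big)\geq\frac12\sum_{i\leq d}t_i,
$$
and
\begin{equation}\label{eq:upperD}
D(\nu'\|\mu)=D(\nu'\|\nu)-\log{\cal Z}+\int\log w\,d\nu'\leq2d-\log{\cal Z}-\frac12\sum_{i\leq d}t_i.
\end{equation}

Let $r$ be the larger of $d$ and $|\{i:t_i<1\}|$, and project onto the span of the first $r$ eigenvectors of $\Sigma$. By the SBA, the marginal of $\mu$ has a density bounded by $1$. By data processing, the marginal of $\nu'$ then has differential entropy at least $-D(\nu'\|\mu)$. That entropy is at most the entropy of a Gaussian vector with the same covariance. Since $r\geq d$ and $\Lambda\geq\sqrt{2\pi e}$, it follows that
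\begin{equation}\label{eq:lowerD}
-D(\nu'\|\mu)\leq\frac12\sum_{i\leq r}\log t_i+d\log\frac{\sqrt{2\pi e}}\Lambda.
\end{equation}
Combining \eqref{eq:Z}, \eqref{eq:upperD} and \eqref{eq:lowerD},
$$
\frac12\sum_{i\leq r}\log t_i-\frac12\sum_{i\leq d}t_i\geq\log\frac p2+d\log H-\frac{5d}2.
$$
For $i\leq d$ we use $\log t_i-t_i\leq\log\min\{1,t_i\}$. For $d<i\leq r$ we have $t_i<1$, and for $i>r$ we have $t_i\geq1$. So the left-hand side is at most $\frac12\sum_{i\leq n}\log\min\{1,t_i\}$, which proves \eqref{eq:claim}.

Now apply Lemma \ref{lem:section} to the subspace $B$ and the image of $\nu$ under $x\mapsto\Lambda x$. Its hypothesis holds by \eqref{eq:dims} and \eqref{eq:claim}. The barycentre $b$ of that image lies in $\Lambda K$, so $\Lambda K-b\subset2\Lambda K$. Hence
$$
\gamma_B(2\Lambda K\cap B)\geq c_1^{2d}\cdot\frac p2\big(He^{-5/2}\big)^d=2^{d-1}p\geq p.
$$
This is \eqref{eq:goal2}, and the proof is complete. \qed

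\section{Proofs: applications and optimality}

\subsection{Proof of Corollary \ref{cor:main}}

For $(a)$, use Theorem \ref{thm:main} and \eqref{eq:lambda}. Then apply Theorem \ref{thm:PP} to $G/\sqrt{2\pi}$, whose coordinates have densities bounded by $1$.

For $(c)$, combine Theorem \ref{thm:main} with the Gaussian estimate of \cite{KV,LO}, which states that $\PROB(\|G\|\leq s\E\|G\|)\leq(Cs)^{cd_*}$ for every $s>0$.

For $(b)$, the bound with $\lambda(E)$ is contained in Theorem \ref{thm:main}. To obtain the bound with $\sqrt{\log(en/k)}$, let $K$ be the unit ball of $E$. By Pisier's theorem on regular $M$-ellipsoids \cite[Chapter 7]{Pi2}, there is a centred ellipsoid ${\cal E}$ such that for every $t\geq1$, the covering numbers $N(K,t{\cal E})$ and $N({\cal E},tK)$ are at most $\exp(C_2n/t)$, where $C_2\geq1$. Take $t=2C_2n/k$ and set
$$
K_1=(K\cap t{\cal E})+t^{-1}{\cal E}.
$$
Then $K$ is covered by at most $e^{k/2}$ translates of $2K_1$, and $K_1$ is covered by at most $e^{k/2}$ translates of $2K$. Moreover, $t^{-1}{\cal E}\subset K_1\subset2t{\cal E}$. By \eqref{eq:lambda}, the space $E_1$ with unit ball $K_1$ satisfies $\lambda(E_1)\lesssim\sqrt{\log(en/k)}$.

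Theorem \ref{thm:main} for $E_1$, followed by Anderson's inequality, gives
$$
\PROB(X\in z+uK)\leq2e^{k/2}\,\PROB\big(G\in2C\cL\lambda(E_1)uK_1\big)\leq2e^k\,\PROB\big(G\in4C\cL\lambda(E_1)uK\big).
$$
Integration against $ku^{-k-1}du$ yields the bound on negative moments. \qed

\begin{Remark}\label{rem:sharp}
The logarithms in $(a)$ and $(b)$ are sharp. Let $Y$ be uniform on $[-\frac12,\frac12]^n$.

For $(b)$, take $X=Y$ and the $\ell_\infty$ norm. Then $\PROB(\|X\|_\infty\leq1/2)=1$, whereas $\PROB(\|G\|_\infty\leq c\sqrt{\log(n/k)})\leq e^{-2k}$ when $n/k$ is large.

For $(a)$, let $O$ be orthogonal, and take $X=O^*Y$ and $\|x\|=\|Ox\|_\infty$. Again $\|X\|\leq1/2$ surely. If $O$ is Haar distributed, then $OY$ is rotation invariant, and $\|Y\|_2\gtrsim\sqrt n$ with high probability. So for large $n$ there is a choice of $O$ with $\PROB(\|Y\|\leq c\sqrt{\log n})\leq1/4$.
\end{Remark}

\subsection{Proof of Proposition \ref{prop:optimal}}

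Take $u=2\E\|TY\|$. Then $\PROB(\|TG\|\leq2\beta\E\|TY\|)\geq1/4$. The mean of a Gaussian seminorm is at most an absolute multiple of its lower quartile, so $\E\|TG\|\lesssim\beta\E\|TY\|$. Let $(g_i)$ be independent standard Gaussian variables. By the contraction principle there is $\beta'\lesssim\beta$ such that
\begin{equation}\label{eq:GR}
\E\Big\|\sum_ig_ix_i\Big\|\leq\beta'\,\E\Big\|\sum_i\eps_ix_i\Big\|
\end{equation}
for all finite sequences in $E$. Testing on one vector shows that $\beta'\geq\sqrt{2/\pi}$.

The rest is the blocking argument of \cite{MaP}, with the constants recorded. Choose $N\geq4$ with $\E\max_{i\leq N}|g_i|\geq4\beta'$ and $\log N\lesssim(\beta')^2$. Let $Z_1,\dots,Z_N$ be independent symmetric random vectors in $E$ with $\E\|Z_i\|\geq t$. By \eqref{eq:GR} and Jensen's inequality,
$$
\beta'\,\E\Big\|\sum_iZ_i\Big\|\geq\E\Big\|\sum_ig_iZ_i\Big\|\geq t\,\E\max_{i\leq N}|g_i|\geq4\beta't.
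$$
By induction, any $N^j$ vectors of norm at least $t$ satisfy $\E\|\sum_i\eps_ix_i\|\geq4^jt$.

Now let $\|x_1\|\geq\|x_2\|\geq\dots$ with $\E\|\sum_i\eps_ix_i\|=1$. Then $\|x_i\|\leq4^{-j}$ for $i\geq N^j$. For $q=\log_2N$,
$$
\sum_i\|x_i\|^q\leq\sum_{j\geq0}N^{j+1}N^{-2j}\leq2N\leq4^q.
$$
Thus $C_q(E)\leq4$, and $\lambda(E)\lesssim\sqrt{\log N}\lesssim\beta$. \qed

\section{Concluding remarks}

\subsection{Spread measures}

The fractional Kahn--Kalai theorem \cite{FKNP} says that if an increasing family of sets carries a spread measure, then the product measure finds that family once its parameter is multiplied by a logarithm. Theorem \ref{thm:convex} gives a Euclidean counterpart. Subspaces replace sets of coordinates, the SBA replaces spreadness, and convexity replaces monotonicity.

\begin{framed}
If a convex body $K\subset\R^n$ carries a centred random vector that satisfies the SBA with constant $1$, then $C\sqrt{\log(en)}\,K$ has Gaussian measure at least $1/2$.
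\end{framed}

This follows from \eqref{eq:gauge} and Markov's inequality. The cube shows that it is sharp.

\subsection{Scope of the comparison}

Theorem \ref{thm:main} can be iterated. Let $X_1,\dots,X_d$ be independent vectors that satisfy the SBA with constant $\cL$, let $G_1,\dots,G_d$ be independent standard Gaussian vectors, and let $T$ be a $d$-linear map into $E$. Conditioning on all but one vector at a time gives
$$
\PROB\big(\|T(X_1,\dots,X_d)\|\leq u\big)\leq2^d\,\PROB\big(\|T(G_1,\dots,G_d)\|\leq(C\cL\lambda(E))^du\big).
$$
For vectors with independent coordinates, a comparison of this type with the cube is proved in \cite{HP}.

Finally, our comparison concerns one convex event at a time. A Gaussian estimate obtained by a union bound over such events carries over to $X$ term by term. Uniform stable point separation over an infinite class of operators, as discussed in \cite{MP}, requires in addition some control of oscillations, and we do not address it here.

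\end{document}
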